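\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rp}{\R_{++}^d}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\cone}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fnc}{\varkappa}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the law of the iterated logarithm\\
for multidimensional renewal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The renewal set $\sM_t$ consists of the points of $\R_+^d$ at which
  an interpolated multiple sum of i.i.d.\ random variables with positive
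  mean is at least $t$. Ilienko and Molchanov obtained a law of the
  iterated logarithm for these sets. We give a short proof of it under
  the same moment condition, critical constants included. No earlier law
  of the iterated logarithm and no upper--lower class test is used. The
  probabilistic part rests on a single tail estimate, derived from the
  non-uniform Berry--Esseen inequality, and the passage from sums to
  sets amounts to solving two linear inequalities.
\end{abstract}

\section{Introduction}

Renewal theory asks when a sum of i.i.d.\ random variables reaches a
given level. If the summands are indexed by the grid $\NN^d$, the answer
is a random set rather than a random time. Throughout, $d\ge2$.

For $x=(x^1,\dots,x^d)\in\R_+^d=[0,\infty)^d$, put $|x|=x^1\cdots x^d$.
Vectors are ordered componentwise, and $n\to\infty$ in $\NN^d$ means
that $|n|\to\infty$. Let $\xi_m$, $m\in\NN^d$, be independent copies of
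a random variable $\xi$ with mean $\mu\in(0,\infty)$. Set
$S_n=\sum_{m\le n}\xi_m$, which is zero if some component of $n$ is
zero. The multilinear interpolation of these sums is
\begin{equation}
  \label{int}
  S_x=\sum_n w_n(x)S_n,\qquad w_n(x)=\prod_{i=1}^d(1-|x^i-n^i|),
\end{equation}
where $n$ runs over the vertices of a unit lattice cube containing $x$.
The weights are non-negative and satisfy
\begin{equation}
  \label{weights}
  \sum_n w_n(x)=1,\qquad \sum_n w_n(x)|n|=|x|.
\end{equation}
The \emph{renewal sets} are
\begin{displaymath}
  \sM_t=\{x\in\R_+^d:\; S_x\ge t\},\quad t>0.
\end{displaymath}

Ilienko and Molchanov \cite{IM} showed that $t^{-1/d}\sM_t$ approaches
$\{x:|x|\ge\mu^{-1}\}$ and described its fluctuations. Our subject is
their law of the iterated logarithm (LIL) in terms of set inclusions
\cite[Th.~3.1]{IM}. Its proof in \cite{IM}, the only one known to us,
draws on three separate results. The first is Wichura's LIL for multiple
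sums \cite{Wich}. The second is a sectorial LIL, which \cite{IM} deduces
from theorems of Gut \cite{Gut} and Davis \cite{Davis}. The third, needed
for the critical constants, is an upper--lower class test for
subsequences due to Berkes and Weber \cite{BW}. These are transferred to
sets by arguments by contradiction and by a final calculation that is
left to the reader.

The proof below replaces all three results by one estimate for the tail
of an ordinary sum with a fixed number of terms (Lemma~\ref{tail}).
Besides the Chebyshev inequality and the Borel--Cantelli lemmas, the only
result we quote is Nagaev's non-uniform Berry--Esseen inequality
\cite{Nag}. The transfer to sets is direct: once the normalising function
is replaced by a tangent line, the bound on the sums is affine in $|n|$,
so it survives interpolation and can be solved for $|x|$. This also gives
a brief proof of the inversion theorem behind the strong laws in
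\cite{IM}. The metric and distributional results of \cite{IM} are not
treated here.

Several ingredients are classical. Geometric blocks for upper bounds and
sparse independent blocks for lower bounds are the usual scheme for the
LIL; see \cite{Wich,Gut} for multiple indices. Normal approximation of
truncated sums with summable errors goes back at least to
\cite{FKK,Davis}. Lemma~\ref{max} is Ottaviani's argument applied to one
coordinate at a time, cf.\ \cite{Wich69}. The use of \eqref{weights}
together with concavity comes from \cite{IM}.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:proofs} passes from sums to sets, and the Appendix
proves the required bounds for sums. We interpret $\log u$ as $1$ for
$u<e$ and $\log\log u$ as $1$ for $u<e^e$. The letter $C$ denotes
positive deterministic constants that may change from line to line, and
$f\asymp g$ means $C^{-1}g\le f\le Cg$.

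\section{Law of the iterated logarithm}
\label{sec:results}

Fix a closed convex cone $\cone$ with
$\cone\setminus\{0\}\subset\Rp=(0,\infty)^d$. For $c\in\R$, define
\begin{align*}
  \sH(c)&=\{x\in\R_+^d:\; |x|\ge\mu^{-1}+c\},\\
  \sH_\cone(c)&=(\cone\cap\sH(c))\cup((\Rp\setminus\cone)\cap\sH(c\sqrt d)).
\end{align*}
Both sets decrease in $c$. For $t\ge e^e$, let
\begin{displaymath}
  \chi(t)=\sqrt{2t\log\log t},\qquad \fnc(t)=\chi(t)/t.
\end{displaymath}
The function $\chi$ is concave, since $f(t)=t\log\log t$ satisfies
$2ff''\le2\log\log t/\log t\le(f')^2$. We extend it linearly to
$[0,e^e]$ with $\chi(0)=0$. As $\fnc$ decreases, the extension is
concave and increasing on $\R_+$.

Let $\sigma^2$ be the variance of $\xi$. We assume $\sigma>0$, as is
implicit in \cite{IM}; for constant $\xi$, parts (i) and (iii) below are
trivial and (ii) is false.

\begin{theorem}[LIL for renewal sets, {\cite[Th.~3.1]{IM}}]
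  \label{LIL}
  Suppose that
  \begin{equation}
    \label{moment}
    \E\left[\xi^2\frac{\log^{d-1}|\xi|}{\log\log|\xi|}\right]<\infty.
  \end{equation}
  Then each of the following holds almost surely.
  \begin{enumerate}[(i)]
  \item For $\gamma<-\mu^{-3/2}$, we have
    $t^{-1/d}\sM_t\subset\sH_\cone(\gamma\sigma\fnc(t))$ for all large $t$.
  \item For $|\gamma|\le\mu^{-3/2}$, there are random sequences
    $t_i'\to\infty$ and $t_i''\to\infty$ such that, for all $i$,
    \begin{displaymath}
      (t_i')^{-1/d}\sM_{t_i'}\not\subset\sH_\cone(\gamma\sigma\fnc(t_i')),
      \qquad
      (t_i'')^{-1/d}\sM_{t_i''}\not\supset\sH_\cone(\gamma\sigma\fnc(t_i'')).
    \end{displaymath}
  \item For $\gamma>\mu^{-3/2}$, we have
    $t^{-1/d}\sM_t\supset\sH_\cone(\gamma\sigma\fnc(t))$ for all large $t$.
  \end{enumerate}
\end{theorem}

The theorem will be read off from the next one, which is proved in the
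Appendix. Put $U_n=(S_n-\mu|n|)/\sigma$ and, for $\rho\ge1$,
\begin{displaymath}
  A_\rho=\{n\in\NN^d:\; \max_i n^i\le\rho\min_i n^i\}.
\end{displaymath}

\begin{theorem}[Bounds for multiple sums]
  \label{sums}
  Under \eqref{moment}, the following holds almost surely.
  \begin{enumerate}[(a)]
  \item For every $\rho\ge1$,
    \begin{displaymath}
      \limsup_{n\to\infty}\frac{|U_n|}{\chi(|n|)}\le\sqrt d,\qquad
      \limsup_{A_\rho\ni n\to\infty}\frac{|U_n|}{\chi(|n|)}\le1.
    \end{displaymath}
  \item For each choice of sign, infinitely many
    $n\in\NN^d\setminus\cone$ satisfy
    \begin{equation}
      \label{io}
      \pm U_n>\Big(\sqrt d+\frac1{\log\log|n|}\Big)\chi(|n|).
    \end{equation}
  \end{enumerate}
\end{theorem}

The bounds in (a) are the upper halves of the LIL from \cite{Wich} and of
the sectorial LIL from \cite{IM}. Here they have a common proof. The
constants differ only because a geometric grid has of order $r^{d-1}$
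points on its $r$th level, and boundedly many of these lie in a sector.

\begin{remark}
  The points used for (ii) in \cite{IM} lie on the diagonal, which suits
  cones containing the diagonal. The points in (b) lie outside $\cone$,
  so the position and size of $\cone$ play no role.
\end{remark}

The method also yields the following result, in which \eqref{moment} is
not assumed.

\begin{theorem}[Multidimensional inversion, {\cite[Th.~2.2]{IM}}]
  \label{inv}
  Suppose that, for large $t$, the function $p(t)$ is positive and
  non-decreasing, while $p(t)/t$ is non-increasing. If
  $S_n-\mu|n|=o(p(|n|))$ a.s.\ as $n\to\infty$, then, almost surely, for
  every $\eps>0$ and all large $t$,
  \begin{displaymath}
    \sH(\eps p(t)/t)\subset t^{-1/d}\sM_t\subset\sH(-\eps p(t)/t).
  \end{displaymath}
\end{theorem}

\section{Proofs for results in Section~\ref{sec:results}}
\label{sec:proofs}

The inversion step is deterministic.

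\begin{lemma}
  \label{affine}
  Let $t>0$, $\tau=t/\mu$, $a\ge0$, $0\le b<\mu$, and $\delta=a/(\mu-b)$.
  If
  \begin{equation}
    \label{aff}
    \big|S_n-\mu|n|\big|\le a+b(|n|-\tau)
  \end{equation}
  at all vertices of a unit lattice cube containing $x$, then
  \begin{displaymath}
    |x|\ge\tau+\delta\quad\Longrightarrow\quad x\in\sM_t
    \quad\Longrightarrow\quad |x|\ge\tau-\delta.
  \end{displaymath}
\end{lemma}
\begin{proof}
  By \eqref{int} and \eqref{weights}, inequality \eqref{aff} holds with
  $x$ in place of $n$. With $y=|x|-\tau$, it reads
  \begin{displaymath}
    (\mu-b)y-a\le S_x-t\le(\mu+b)y+a.
  \end{displaymath}
  The left-hand side is non-negative if $y\ge\delta$, and the right-hand
  side is negative if $y<-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LIL}]
  We start with (i) and (iii), so that $|\gamma|>\mu^{-3/2}$. Let $(G,D)$
  be either $(\R_+^d,d)$ or $(\cone,1)$, and choose $c$ with
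  $\sqrt D<c<\sqrt D\,|\gamma|\mu^{3/2}$.

  By compactness of the intersection of $\cone$ with the unit sphere,
  there is a $\rho\ge1$ such that $x^i\le\rho x^j$ for all $x\in\cone$
  and all $i,j$. A vertex $n\in\NN^d$ of a cube meeting $\cone$ satisfies
  $n^i\le\rho(n^j+1)+1$, and so belongs to $A_{2\rho+1}$. Hence, in both
  cases, Theorem~\ref{sums}(a) provides an a.s.\ finite $R\ge0$ such that
  \begin{displaymath}
    \big|S_n-\mu|n|\big|\le R+c\sigma\chi(|n|)
  \end{displaymath}
  at all vertices of all cubes meeting $G$. A concave function lies below
  its tangent at $\tau=t/\mu$, so for large $t$ these vertices satisfy
  \eqref{aff} with
  \begin{displaymath}
    a=R+c\sigma\chi(\tau)\sim c\sigma\mu^{-1/2}\chi(t),\qquad
    b=c\sigma\chi'(\tau)\to0.
  \end{displaymath}
  Thus $\delta\sim c\sigma\mu^{-3/2}\chi(t)$, which is eventually less
  than $\sqrt D\,|\gamma|\sigma\chi(t)$. Scaling by $t^{-1/d}$ preserves
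  $G$ and divides $|x|$ by $t$. Therefore Lemma~\ref{affine} gives
  \begin{displaymath}
    G\cap\sH(\sqrt D\,|\gamma|\sigma\fnc(t))\subset G\cap t^{-1/d}\sM_t
    \subset\sH(-\sqrt D\,|\gamma|\sigma\fnc(t))
  \end{displaymath}
  for all large $t$. Since $\sM_t\subset\Rp$, the two choices of $(G,D)$
  together prove (i) and (iii).

  For (ii), take $n\notin\cone$ satisfying \eqref{io}, write $s=|n|$ and
  $\ell=\log\log s$, and let
  \begin{displaymath}
    t_\pm=\mu s\pm\sigma(\sqrt d+1/\ell)\chi(s).
  \end{displaymath}
  Then \eqref{io} says that $S_n>t_+$ or $S_n<t_-$, according to the
  sign. As $s\to\infty$, we have $t_\pm=\mu s(1+O(\fnc(s)))$ and
  $\log\log t_\pm=\ell+O(1/\log s)$. Hence
  $\chi(t_\pm)=\sqrt\mu\,\chi(s)(1+o(1/\ell))$, and
  \begin{equation}
    \label{margin}
    \frac{t_\pm}{\mu}\mp\sqrt d\,\sigma\mu^{-3/2}\chi(t_\pm)
    =s\pm(1+o(1))\frac{\sigma\chi(s)}{\mu\ell}.
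  \end{equation}
  Let $s$ be large and $|\gamma|\le\mu^{-3/2}$. For the upper sign,
  \eqref{margin} gives $s<t_+/\mu+\sqrt d\,\gamma\sigma\chi(t_+)$. So the
  point $t_+^{-1/d}n$ lies in $t_+^{-1/d}\sM_{t_+}$ but not in
  $\sH_\cone(\gamma\sigma\fnc(t_+))$. For the lower sign, it gives
  $s>t_-/\mu+\sqrt d\,\gamma\sigma\chi(t_-)$. So $t_-^{-1/d}n$ lies in
  $\sH_\cone(\gamma\sigma\fnc(t_-))$ but not in $t_-^{-1/d}\sM_{t_-}$.
  By Theorem~\ref{sums}(b), both cases occur with arbitrarily large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
  If $p$ is bounded at infinity, then $S_n-\mu|n|\to0$. By
  inclusion--exclusion, $\xi_n\to\mu$ along the diagonal, so $\xi=\mu$
  a.s.\ and the claim is trivial.

  Otherwise, $p(t)\to\infty$. The two monotonicity assumptions give
  $p(s)\le p(t)(1+s/t)$ for all large $s$ and $t$. Thus, for any $\eta>0$
  and all large $t$, every lattice point satisfies
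  \begin{displaymath}
    \big|S_n-\mu|n|\big|\le\eta p(t)(1+|n|/t),
  \end{displaymath}
  because $\eta p(t)$ eventually dominates the left-hand side at the
  finitely many exceptional $n$. This is \eqref{aff} with
  $a=\eta(1+\mu^{-1})p(t)$ and $b=\eta p(t)/t$. Since $p(t)/t$ is bounded
  at infinity, a small $\eta$ ensures that $b\le\mu/2$ and
  $\delta\le\eps p(t)$. Now apply Lemma~\ref{affine}.
\end{proof}

\section{Appendix: bounds for multiple sums}

Here we prove Theorem~\ref{sums}. Put $X=(\xi-\mu)/\sigma$ and
$X_m=(\xi_m-\mu)/\sigma$, so that $U_n=\sum_{m\le n}X_m$. Condition
\eqref{moment} holds for $X$ and for $-X$, so all statements below apply
to both signs. Since $d\ge2$, it implies $\E(X^2\log\log|X|)<\infty$.

Let $\bar\Phi$ be the standard normal tail. Nagaev's inequality
\cite{Nag} (see \cite{Pin} for a short proof) states that, for i.i.d.\
centred $Z_1,\dots,Z_N$ with variance $v>0$ and all $z\in\R$,
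\begin{equation}
  \label{nagaev}
  \left|\Prob{Z_1+\dots+Z_N>z\sqrt{Nv}}-\bar\Phi(z)\right|
  \le\frac{L\,\E|Z_1|^3}{v^{3/2}\sqrt N\,(1+|z|^3)},
\end{equation}
where $L$ is an absolute constant. All our error terms will be multiples
of
\begin{displaymath}
  \Delta(s)=s\,\E\min\{1,|X|^3/\chi(s)^3\}.
\end{displaymath}

\begin{lemma}
  \label{error}
  For every $\theta>1$, we have $\sum_{r\ge1}r^{d-1}\Delta(\theta^r)<\infty$.
\end{lemma}
\begin{proof}
  Given $u\ge0$, let $q$ be the least $r\ge1$ with $\chi(\theta^r)\ge u$.
  The sequence $r^{d-1}\theta^r$ grows geometrically, while the ratio of
  consecutive terms of $r^{d-1}\theta^r/\chi(\theta^r)^3$ tends to
  $\theta^{-1/2}<1$. Splitting the sum at $q$, we obtain
  \begin{displaymath}
    \sum_{r\ge1}r^{d-1}\theta^r\min\{1,u^3/\chi(\theta^r)^3\}
    \le Cq^{d-1}\theta^q
    \le C\Big(1+u^2\frac{\log^{d-1}u}{\log\log u}\Big),
  \end{displaymath}
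  since $\theta^q\asymp u^2/\log\log u$ and $q\asymp\log u$ for large $u$.
  Put $u=|X|$ and take expectations.
\end{proof}

\begin{lemma}
  \label{tail}
  Let $Y_N$ be a sum of $N$ independent copies of $X$, and write
  $\ell=\log\log s$. For all large $s$, uniformly in $1\le c\le2d$,
  \begin{alignat}{2}
    \label{up}
    \Prob{Y_N>c\chi(s)}&\le C(\log s)^{-c^2}+C\Delta(s)
    &&\text{if }1\le N\le s,\\
    \label{low}
    \Prob{Y_N>c\chi(s)}&\ge C^{-1}\ell^{-1/2}(\log s)^{-c^2}-C\Delta(s)
    \qquad&&\text{if }(1-1/\ell)s\le N\le s.
  \end{alignat}
\end{lemma}
\begin{proof}
  Let $h=\chi(s)=\sqrt{2s\ell}$ and $X'=X\ind_{\{|X|\le h\}}$. The mean
  $\alpha$ and variance $v$ of $X'$ satisfy
  \begin{displaymath}
    |\alpha|\le1/h,\qquad
    0\le1-v\le2\E(X^2\ind_{\{|X|>h\}})=O(1/\ell),
  \end{displaymath}
  where the last bound follows from $\E(X^2\log\log|X|)<\infty$. In
  particular, $N|\alpha|\le h/(2\ell)$, so $ch-N\alpha\ge h/2$.

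  Truncation changes $Y_N$ with probability at most $s\Prob{|X|>h}$.
  Apply \eqref{nagaev} to copies of $X'-\alpha$ with
  $z=(ch-N\alpha)/\sqrt{Nv}$. As $\E|X'-\alpha|^3\le8\E|X'|^3$, this gives
  \begin{displaymath}
    \left|\Prob{Y_N>ch}-\bar\Phi(z)\right|
    \le s\Prob{|X|>h}+\frac{8Ls\,\E|X'|^3}{(h/2)^3}\le C\Delta(s).
  \end{displaymath}
  Furthermore, $z>0$ and
  \begin{displaymath}
    \frac{z^2}2=\big(c+O(1/\ell)\big)^2\,\ell\,\frac s{Nv}
    =\big(c^2\ell+O(1)\big)\frac s{Nv}.
  \end{displaymath}
  The factor $s/(Nv)$ is at least $1$, and it equals $1+O(1/\ell)$ in the
  range of \eqref{low}. Both claims now follow from
  $e^{-c^2\ell}=(\log s)^{-c^2}$ and $\bar\Phi(z)\asymp z^{-1}e^{-z^2/2}$
  for $z\ge1$.
\end{proof}

\begin{lemma}
  \label{max}
  For all $n\in\NN^d$ and $y\in\R$,
  \begin{displaymath}
    \Prob{\max_{m\le n}U_m>y+2d\sqrt{|n|}}\le(4/3)^d\,\Prob{U_n>y}.
  \end{displaymath}
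\end{lemma}
\begin{proof}
  Let $W_i$ be the maximum of $U_m$ over those $m\le n$ whose first $i$
  components agree with those of $n$. Thus $W_0$ is the full maximum and
  $W_d=U_n$. On the event $\{W_{i-1}>y\}$, select among the indices
  defining $W_{i-1}$ one with $U_m>y$ and the smallest $m^i$, breaking
  ties lexicographically. The event that a given $m$ is selected depends
  only on the $X_k$ with $k^i\le m^i$. Replacing $m^i$ by $n^i$ adds to
  $U_m$ at most $|n|$ summands, all independent of this event. By
  Chebyshev's inequality, their sum is at least $-2\sqrt{|n|}$ with
  probability at least $3/4$. Summing over $m$ gives
  \begin{displaymath}
    \Prob{W_i>y-2\sqrt{|n|}}\ge\tfrac34\Prob{W_{i-1}>y}
  \end{displaymath}
  for every $y$. Iterate over $i=1,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
  (a) Let $(A,D)$ be either $(\NN^d,d)$ or $(A_\rho,1)$; it suffices to
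  consider integer $\rho$. Fix $\theta>1$ and $c\in(\sqrt D,2d]$. To each
  $m\in A$ assign the $k\in\NN^d$ with
  $\theta^{k^i-1}\le m^i<\theta^{k^i}$ for all $i$, and put
  $r=k^1+\dots+k^d$ and $s=\theta^r$. For a given $r$, only $O(r^{D-1})$
  vectors $k$ arise. Indeed, if $A=A_\rho$, then the components of $k$
  differ by at most $1+\log_\theta\rho$.

  Let $n^i=\lfloor\theta^{k^i}\rfloor$, so that $m\le n$ and $|n|\le s$.
  By Lemma~\ref{max} and \eqref{up}, used for both signs,
  \begin{displaymath}
    \Prob{\max_{m'\le n}|U_{m'}|>c\chi(s)+2d\sqrt s}
    \le C\big(r^{-c^2}+\Delta(\theta^r)\big)
  \end{displaymath}
  for large $r$. These probabilities are summable over the vectors $k$
  that arise, by $c^2>D$ and Lemma~\ref{error}. By the Borel--Cantelli
  lemma, almost surely $|U_m|\le(c+o(1))\chi(s)$ as $A\ni m\to\infty$.
  Since $s\le\theta^d|m|$, concavity gives $\chi(s)\le\theta^d\chi(|m|)$.
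  It remains to let $c\downarrow\sqrt D$ and $\theta\downarrow1$ along
  sequences.

  (b) It suffices to treat the plus sign. For large $j$, put
  $g=g_j=\lceil(\log j)^2\rceil$, and note that $2^{-g/2}=o(1/j)$. Let
  $K_j$ be the set of all $k\in\NN^d$ with $k^1\ne k^2$ whose components
  are multiples of $g$ lying in $[2\cdot4^j,3\cdot4^j]$. Its cardinality
  is $\asymp(4^j/g)^d$. For $k\in K_j$, define
  \begin{displaymath}
    n=(2^{k^1},\dots,2^{k^d}),\qquad s=|n|,\qquad \ell=\log\log s,
  \end{displaymath}
  so that $\log s\asymp4^j$ and $\ell\asymp j$. The ratio of the larger
  of $n^1,n^2$ to the smaller is at least $2^g$, so $n\notin\cone$ for
  large $j$.

  Let $V_k$ be the sum of the $X_m$ over the box
  \begin{displaymath}
    B_k=\{m\in\NN^d:\; 2^{-g}n^i<m^i\le n^i,\ i=1,\dots,d\}.
  \end{displaymath}
  Boxes with the same $j$ are disjoint, as the $k^i$ are multiples of
  $g$. Boxes with different $j$ are disjoint, as
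  $4^j<\log_2m^1<4^{j+1}$ on $B_k$. Hence the $V_k$ are independent.

  The box $B_k$ has $(1-2^{-g})^ds\ge(1-1/\ell)s$ points for large $j$.
  So \eqref{low} applies with $c=\sqrt d+2/\ell$. Since
  $c^2\ell=d\ell+O(1)$, it yields
  \begin{displaymath}
    \Prob{V_k>(\sqrt d+2/\ell)\chi(s)}\ge C^{-1}j^{-1/2}4^{-jd}-C\Delta(s).
  \end{displaymath}
  Sum this over $k\in K_j$ and all large $j$. The main terms contribute
  at least a positive multiple of $\sum_j j^{-1/2}g_j^{-d}=\infty$. The
  error terms contribute at most $C\sum_r r^{d-1}\Delta(2^r)$, which is
  finite by Lemma~\ref{error}. By the second Borel--Cantelli lemma,
  almost surely
  \begin{equation}
    \label{Vio}
    V_k>(\sqrt d+2/\ell)\chi(s)\quad\text{for infinitely many }k.
  \end{equation}

  Finally, by inclusion--exclusion, $U_n-V_k$ is a signed sum of $2^d-1$
  terms $U_m$ with $|m|\le2^{-g}s$. Part (a) shows that
  $\sup_m|U_m|/\chi(|m|)$ is a.s.\ finite. Therefore, almost surely and
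  uniformly in $k\in K_j$,
  \begin{displaymath}
    U_n-V_k=O\big(\chi(2^{-g}s)\big)=O\big(2^{-g/2}\chi(s)\big)
    =o(\chi(s)/\ell)\quad\text{as }j\to\infty.
  \end{displaymath}
  Together with \eqref{Vio}, this proves \eqref{io}.
\end{proof}

\begin{remark}
  The same argument recovers exceptional points on the diagonal, as in
  \cite{IM}. In the definition of $K_j$, replace the condition
  $k^1\ne k^2$ by $k^1=\dots=k^d$, and take $c=1+2/\ell$. The main terms
  then contribute a multiple of $\sum_j j^{-1/2}g_j^{-1}=\infty$. Thus
  \eqref{io}, with $1$ in place of $\sqrt d$, holds infinitely often on
  the diagonal.
\end{remark}

\end{document}
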